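\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Attainable QUBO solution landscapes of discrete quadratic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete quadratic model (DQM) with $l$ values per variable is usually converted to a quadratic unconstrained binary optimization (QUBO) model by one-hot or domain-wall encoding. Zaborniak and Stege showed that, at large penalty strength, the local minima of the first are exactly its valid solutions, while the second, which saves one bit per variable, can retain invalid local minima. We extend this comparison to all encodings that treat each variable in its own register. An encoding \emph{realizes} a graph $G$ on the values if, at large penalty strength, its local minima are exactly the assignments that cannot be improved by moving one variable along an edge of $G$. We prove that $G$ can be realized if and only if it is a forest. The minimum number of bits per variable is $l-1$ for all forests except seven, which need $l$. In particular, the one-hot landscape is attainable with $l-1$ bits exactly when $l\geq 6$, and the invalid minima of domain-wall encoding can be removed without adding a bit or a coupler. Our penalty thresholds are computable in linear time. Finally, no such encoding has exactly the local minima of the DQM when $l\geq3$. The best possible guarantee is that each variable has at most $\lfloor(l-1)/2\rfloor$ better values, and we give an encoding that attains it.
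\end{abstract}

\section{Introduction}\label{intro}

Coloring, assignment and scheduling problems ask for the minimum of a sum of pairwise interactions between discrete variables. Such an objective is called a discrete quadratic model (DQM). Quantum annealers and related Ising machines accept only quadratic unconstrained binary optimization (QUBO) models, so each variable must first be written into a register of bits \cite{Lucas}. For a variable with $l$ values, one-hot encoding uses $l$ bits and domain-wall encoding uses $l-1$ \cite{Chancellor}. The second number cannot be reduced if arbitrary interactions are to be represented \cite{Berwald}.

Most strings of a register represent no value and must be penalized. Putting the global minimum on a valid string is only part of the task, since samples are commonly finished by greedy descent, which stops at any local minimum. Zaborniak and Stege \cite{ZS} determined how these minima respond to the penalty strength. For one-hot encoding, they proved that there are thresholds above which no invalid solution is a local minimum and every valid solution is one. For domain-wall encoding, they proved that neither property can be guaranteed at any strength. Their thresholds are defined by extrema over exponentially many solutions.

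An encoding also decides which values are one bit-flip apart. One-hot encoding connects no two values, and domain-wall encoding connects them in a path. Okada and Ohzeki \cite{Okada} delete one bit from the one-hot register, which connects the values in a star. Bordelon \cite{Bordelon} has recently connected them in a cycle, for a restricted class of interactions. Other recent work examines the barriers that quadratic penalties place between feasible solutions \cite{Kuzel} and the spectral gap lost to large penalty coefficients \cite{Yang}. To our knowledge, it has remained open which connectivities are possible for arbitrary interactions, which of them are compatible with the absence of invalid local minima, and how many bits they require.

We answer these questions for encodings that substitute affine functions of a register for the indicators of its variable. This is the way in which all of the above encodings represent interactions. We first define these encodings, then derive their landscapes, and finally discuss the consequences for the choice of an encoding.

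The main result is Theorem~\ref{thm:main}. A graph on the values describes the local minima of some encoding if and only if it is a forest. The minimum number of bits is $l-1$, apart from seven forests on at most five vertices, for which it is $l$. Thus, for $l\geq6$, both one-hot guarantees of \cite{ZS} hold for an encoding as small as the domain-wall encoding. The invalid domain-wall minima of \cite{ZS} disappear once the existing couplers are given unequal weights. We find the least weights that achieve this, for every tree (Theorem~\ref{thm:tree}), and show that long-range couplers reduce the largest domain-wall coefficient from $\Theta(l)$ to an optimal $\Theta(\log l)$ (Theorem~\ref{thm:log}). Lastly, allowing several strings per value helps, but only up to a limit that we determine exactly (Theorem~\ref{thm:half}).

\section{DQMs encoded in binary registers}\label{enc}

Let $d_1,\dots,d_k$ take values in a set $V$ of size $l\geq2$. A DQM is a function
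\begin{equation}
H(d)=\sum_iA_i(d_i)+\sum_{i<j}B_{ij}(d_i,d_j).
\end{equation}
We write $\delta_\alpha\in\mathbb R^V$ for the unit vector of $\alpha\in V$, and $|b-b'|$ for Hamming distance. Table~\ref{tab} compares the encodings considered below.

\begin{table*}
\centering
\caption{Features of encodings of one variable. Penalties are scaled to have slope at least $1$ (Section~\ref{land}), which the standard domain-wall penalty does not permit for $l\geq5$. The last five rows are results of this paper.}
\label{tab}
\begin{tabular}{|l||l|l|l|l|}
\hline
Encoding & Bits & Adjacent values & Invalid minima at large $\gamma$ & Largest penalty coefficient\\
\hline
one-hot \cite{ZS} & $l$ & none & none & $2$\\
domain-wall, standard \cite{ZS} & $l-1$ & path & possible for $l\geq5$ & ---\\
\hline
domain-wall, Equation~\ref{tent} & $l-1$ & path & none & $\lfloor(l-1)/2\rfloor$\\
domain-wall, Equation~\ref{harm} & $l-1$ & path & none & less than $\log_2(l-1)+2$\\
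tree $T$, Equation~\ref{ptree} & $l-1$ & $T$ & none & at most the radius of $T$\\
Theorem~\ref{thm:main}, edgeless, $l\geq6$ & $l-1$ & none & none & $O(1)$\\
Theorem~\ref{thm:half} & $O(l^3)$ & at least $\lceil(l-1)/2\rceil$ per codeword & none & polynomial in $l$\\
\hline
\end{tabular}
\end{table*}

\subsection{General encodings}

An \emph{encoding with $n$ bits} consists of a quadratic \emph{penalty} $p:\{0,1\}^n\to\mathbb R_{\geq0}$ and an affine \emph{decoder} $\pi:\mathbb R^n\to\mathbb R^V$. The zeros of $p$ are the \emph{codewords}. We require that $\pi$ send each codeword to some $\delta_\alpha$, in which case $\alpha$ is its value, and that every value have a codeword. With one register $b^i\in\{0,1\}^n$ per variable and $x=(b^1,\dots,b^k)$, the QUBO model is
\begin{align}
f(x)&=c(x)+\gamma\sum_ip(b^i),\\
c(x)&=\sum_{i}\sum_\alpha A_i(\alpha)\pi_\alpha(b^i)\nonumber\\
&\quad+\sum_{i<j}\sum_{\alpha,\beta}B_{ij}(\alpha,\beta)\pi_\alpha(b^i)\pi_\beta(b^j).\label{cost}
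\end{align}
A solution $x$ is \emph{valid} if every register holds a codeword. It then encodes an assignment $d$, and $f(x)=H(d)$.

An encoding is \emph{simple} if every value $\alpha$ has exactly one codeword $\phi(\alpha)$. Its \emph{adjacency graph} joins two values when their codewords differ in one bit. The image of $\pi$ contains $l$ affinely independent points, so $n\geq l-1$, in agreement with \cite{Berwald}. If $n=l-1$, then $\pi$ is injective and the encoding is simple.

The codewords of a simple encoding are affinely independent, and any $l$ affinely independent strings admit a decoder. Affine independence is forced by the need to represent all interactions. Indeed, if $\sum_\alpha\mu_\alpha=0$ and $\sum_\alpha\mu_\alpha\phi(\alpha)=0$ with $\mu\neq0$, then every quadratic function $Q$ of two registers satisfies $\sum_{\alpha,\beta}\mu_\alpha\mu_\beta Q(\phi(\alpha),\phi(\beta))=0$. No such $Q$ represents $B(\alpha,\beta)=\mu_\alpha\mu_\beta$.

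\subsection{One-hot and domain-wall encodings}

One-hot encoding has $\pi_\alpha=b_\alpha$ and $p=(\sum_\alpha b_\alpha-1)^2$. Domain-wall encoding has values $0,\dots,l-1$, bits $b_1,\dots,b_{l-1}$, and codewords $1^\alpha0^{l-1-\alpha}$. Its decoder is $\pi_\alpha=b_\alpha-b_{\alpha+1}$, with the constants $b_0=1$ and $b_l=0$. Its standard penalty \cite{Codognet} is
\begin{equation}\label{std}
\sum_{\alpha=1}^{l-2}(1-b_\alpha)b_{\alpha+1}.
\end{equation}
As observed in \cite{ZS}, some invalid strings, such as $0011$, admit no flip that lowers this penalty.

\subsection{Tree encodings}

Let $T$ be a tree on $V$. We use one bit per edge to specify a direction for that edge. For an edge $e$ at a vertex $v$, let $o_{v,e}$ be $1$ if $e$ points away from $v$ and $0$ otherwise. This is either the bit of $e$ or its complement. Put
\begin{equation}
\out(v)=\sum_{e\ni v}o_{v,e},\qquad \pi_v=1-\out(v).
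\end{equation}
The codeword of $u$ directs every edge toward $u$, and it decodes to $\delta_u$. The Hamming distance between two codewords is the distance in $T$, so the adjacency graph is $T$. Describing a vertex by the side of each edge on which it lies is classical \cite{Buneman}. A path gives the domain-wall code, and a star gives the code of \cite{Okada}.

Let $D(v,e)$ be the length of a longest path in $T$ that leaves $v$ through $e$. We will use the penalty
\begin{equation}\label{ptree}
p_T=\sum_v\sum_{\{e,e'\}}\min\{D(v,e),D(v,e')\}\,o_{v,e}\,o_{v,e'},
\end{equation}
where the inner sum is over pairs of distinct edges at $v$.

\section{Solution landscapes attainable by encoded DQMs}\label{land}

A solution is a \emph{local minimum} if no single flip lowers $f$. We allow ties, unlike \cite{ZS}, because greedy descent stops at ties as well. A local minimum is \emph{stable} if no sequence of flips along which $f$ never increases reaches a lower value of $f$.

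Given a graph $G$ on $V$, an assignment is a \emph{$G$-minimum} if $H$ cannot be lowered by replacing one $d_i$ with a neighbor of $d_i$ in $G$. For the complete graph, these are the \emph{native} local minima of the DQM. An encoding \emph{realizes} $G$ if, for every DQM and all sufficiently large $\gamma$, the local minima of $f$ are exactly the valid solutions that encode $G$-minima. In this language, \cite{ZS} shows that one-hot encoding realizes the edgeless graph, and that Equation~\ref{std} realizes no graph when $l\geq5$.

Two quantities control the penalty strength. The \emph{slope} of $p$ is
\begin{equation}
\sigma=\min_{z\text{ not a codeword}}\ \max_{|z'-z|=1}\big(p(z)-p(z')\big),
\end{equation}
with $\sigma=\infty$ if every string is a codeword. The second quantity, $L$, is the largest absolute change of $c$ under one flip, which Verma and Lewis \cite{Verma} proposed as a penalty weight. The change caused by a given bit is affine in the other bits, so $L$ is computable in time linear in the size of the QUBO model. The following elementary lemma relates the two.

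\begin{lemma}\label{lem:slope}
(a) Suppose that a function $p$ vanishes on a set $C$ of strings, and that from every other string some flip lowers $p$ by at least $\sigma>0$. Then $C$ is nonempty and $p(z)\geq\sigma\dist(z,C)$ for all $z$.

(b) If an encoding has slope $\sigma>0$ and $\gamma>L/\sigma$, then the local minima of $f$ are exactly the valid solutions from which no flip to another valid solution lowers $H$. In particular, a simple encoding of positive slope realizes its adjacency graph.

(c) If $n=l-1$ and $0<\sigma<\infty$, then for each $L>0$ some DQM with this $L$ has an invalid local minimum for all $0\leq\gamma\leq L/\sigma$.
\end{lemma}

\begin{proof}
(a) Repeated descent from $z$ must end in $C$, and it takes at least $\dist(z,C)$ steps.

(b) From an invalid solution, some flip lowers the penalty term by at least $\gamma\sigma>L$, and hence lowers $f$. By (a), a flip from a valid to an invalid solution raises the penalty term by at least $\gamma\sigma$, and hence raises $f$. On valid solutions, $f=H$.

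(c) Let $z$ attain the minimum defining $\sigma$. The codewords affinely span $\mathbb R^n$, so the affine function $L|b-z|$ is the cost of a DQM with one variable. Each flip from $z$ raises this cost by $L$ and lowers $\gamma p$ by at most $\gamma\sigma\leq L$.
\end{proof}

The proof of (b) applies to any quadratic $c$ that agrees with $H$ on valid solutions, including the costs used in \cite{ZS}. It also applies if minima on both sides are required to be strict. By (c), it is natural to scale penalties to slope at least $1$, so that every $\gamma>L$ suffices, and then to compare their coefficients.

\subsection{Tree and domain-wall encodings}

We first show that Equation~\ref{ptree} has slope at least $1$, and that none of its weights can be lowered. We then specialize to the path and determine how much additional couplers can save. The idea of the first proof is to push a defect toward a leaf, where it disappears.

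\begin{theorem}\label{thm:tree}
For every tree $T$, the penalty $p_T$ has slope at least $1$. It therefore realizes $T$ with $l-1$ bits, for all $\gamma>L$. Conversely, consider any penalty of slope at least $1$ for the same codewords that couples only edges with a common endpoint. It has the form $\sum w_{v,e,e'}\,o_{v,e}\,o_{v,e'}$, with
\begin{equation}
w_{v,e,e'}\geq\min\{D(v,e),D(v,e')\}.
\end{equation}
\end{theorem}

\begin{proof}
The out-degrees sum to $l-1$. If all are at most $1$, then exactly one vertex has out-degree $0$, and following the edges from any vertex leads there. Thus the codewords are exactly the strings with no out-degree above $1$, and $p_T$ vanishes on them.

Take any other string. Among the pairs $(v,e)$ with $\out(v)\geq2$ and $o_{v,e}=1$, choose one that minimizes $D=D(v,e)$. Let $u$ be the other endpoint of $e$. Every edge $e'\neq e$ at $u$ has $D(u,e')\leq D-1$, so minimality gives $\out(u)\leq1$. Now reverse $e$. At $v$, this removes at least one term, whose weight is $D$ by minimality. At $u$, it creates at most one term, of weight at most $D-1$. No other term changes, so $p_T$ falls by at least $1$.

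For the converse, subtract multiples of the products $o_{v,e}o_{v,e'}$ to cancel all quadratic terms. The remainder is affine and vanishes on $l$ affinely independent points of $\mathbb R^{l-1}$, so it is zero. Fix $v,e,e'$ and take longest paths leaving $v$ through $e$ and through $e'$. Direct both paths away from $v$, and direct all other edges toward their union. Only $v$ has out-degree above $1$, so the penalty equals $w_{v,e,e'}$. Every codeword disagrees with this string on the whole of at least one of the two paths. Lemma~\ref{lem:slope}(a) now gives the bound.
\end{proof}

If $T$ is rooted at any vertex, then one of any two edges at $v$ leads to a child. Every weight is therefore at most the height of $T$. Label the bits so that the codeword of the root is zero. Each bit then receives a linear coefficient from at most one term, so the same bound holds for all coefficients of $p_T$. A balanced binary tree, for example, needs $O(l)$ couplers, with coefficients at most $\log_2l$. For the path we obtain the following.

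\begin{corollary}
Domain-wall encoding with the penalty
\begin{equation}\label{tent}
\sum_{\alpha=1}^{l-2}\min\{\alpha,\,l-1-\alpha\}\,(1-b_\alpha)b_{\alpha+1}
\end{equation}
has no invalid local minimum when $\gamma>L$. Each weight is the least possible for a nearest-neighbor penalty of slope at least $1$.
\end{corollary}

Equation~\ref{tent} has the same couplers as Equation~\ref{std}, but its weights grow linearly in $l$. We next penalize inversions at every distance. Implied long-range constraints have been used to accelerate local search on chains of implications \cite{Wei}, and comparisons at all distance scales appear in tests for sortedness \cite{Ergun}. Here they give the optimal order of coefficients.

\begin{theorem}\label{thm:log}
Let $n=l-1\geq2$. The domain-wall penalty
\begin{equation}\label{harm}
\frac1{\ln2}\sum_{1\leq s<t\leq n}\frac{(1-b_s)b_t}{t-s}
\end{equation}
has slope at least $1$, and its coefficients are less than $\log_2n+2$ in absolute value. Every quadratic domain-wall penalty of slope at least $1$ has a linear coefficient of at least $\frac12\lfloor\log_2n\rfloor$.
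\end{theorem}

\begin{proof}
In a string that is not a codeword, let $s$ be the position of the first zero and $t$ that of the last one. Then $D=t-s\geq1$. Flipping either of these bits creates no new term. Consider the two resulting decreases, omitting the factor $1/\ln2$. The pair $(s,t)$ contributes $1/D$ to each. For $0<j<D$, position $s+j$ contributes $1/j$ to the first if it holds a one, and $1/(D-j)$ to the second otherwise. With $m=\lceil D/2\rceil$, the decreases therefore sum to at least
\begin{equation}
\frac2D+\sum_{j=1}^{D-1}\frac1{\max\{j,D-j\}}=2\sum_{j=m}^{2m-1}\frac1j\geq2\ln2.
\end{equation}
Hence one of the flips lowers Equation~\ref{harm} by at least $1$. Each coefficient is at most $(1+\ln n)/\ln2$ in absolute value.

For the lower bound, cancel quadratic terms as in Theorem~\ref{thm:tree} to write the penalty as $\sum_{s<t}w_{st}(1-b_s)b_t$, where the weights may have either sign. Let $J=\lfloor\log_2n\rfloor$ and $N=2^J$. Halve $\{1,\dots,N\}$ recursively, and consider one of the resulting blocks, of length $2m$, with halves $I$ and $I'$. Form the string with ones before the block, zeros on $I$, ones on $I'$, and zeros afterwards. It contains $m$ disjoint inversions, so it is at distance at least $m$ from every codeword. By Lemma~\ref{lem:slope}(a),
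\begin{equation}
\sum_{s\in I,\,t\in I'}w_{st}\geq m.
\end{equation}
Every pair $s<t\leq N$ occurs in exactly one of these sums. For each of the $J$ block lengths, the right-hand sides total $N/2$. Thus $\sum_{s<t\leq N}w_{st}\geq NJ/2$. The left-hand side is the sum of the linear coefficients of $b_1,\dots,b_N$, so one of them is at least $J/2$.
\end{proof}

\subsection{Arbitrary graphs}

We now classify the graphs that can be realized. We begin with an obstruction that excludes cycles. We then show how to extend an encoding of a small forest to a larger one, supply four starting encodings, and treat the seven exceptions.

The obstruction comes from the affine decoder. A bit that moves a variable from $\alpha$ to $\beta$ can be reset, among codewords, only by a move from $\beta$ to $\alpha$. A finite register thus cannot travel around a cycle indefinitely.

\begin{lemma}\label{lem:obs}
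Let $R$ be a directed graph on a nonempty subset of $V$, with no loops or opposite arcs, in which every vertex has an outgoing arc. For every encoding, there are a vertex $\alpha$ of $R$ and a DQM with two variables that have the following property. For every $\gamma\geq0$, there is a stable local minimum which either is invalid, or has $d_2=\alpha$ although every out-neighbor of $\alpha$ is a strictly better value for $d_2$.
\end{lemma}

\begin{proof}
Let $v_j$ be the change in $\pi$ when bit $j$ goes from $0$ to $1$. It does not depend on the other bits. Set $\theta_j=1$ if $v_j=\delta_{\beta'}-\delta_\beta$ for an arc $\beta\to\beta'$ of $R$. Set $\theta_j=-1$ if $-v_j$ has this form, and $\theta_j=0$ otherwise. This is well defined because $R$ has no opposite arcs. Put $\Phi(b)=\sum_j\theta_jb_j$. A flip between codewords leaves $\Phi$ unchanged if it keeps the value, and raises $\Phi$ by $1$ if it moves the value along an arc.

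Choose $z$ to maximize $\Phi$ among the codewords with values in $R$, and let $\alpha$ be its value. Starting from $z$, no sequence of flips through codewords of value $\alpha$ can then be followed by a flip to a codeword of an out-neighbor of $\alpha$. Define $h\in\mathbb R^V$ to be $0$ at $\alpha$, $-1$ at its out-neighbors, and $1$ elsewhere.

The first variable will handle small $\gamma$. Since $R$ contains a cycle, $l\geq3$, and the simplex with vertices $\delta_\beta$ is not centrally symmetric. The convex set $\pi([0,1]^n)$ is centrally symmetric and contains this simplex. Some string $b^\circ$ is therefore decoded to a point outside the simplex. By separation, there are $g\in\mathbb R^V$ and $\gamma_0>0$ with
\begin{equation}\label{sep}
g\cdot\pi(b^\circ)+\gamma_0\,p(b^\circ)<\min_\beta g_\beta.
\end{equation}
Choose $\epsilon>0$ so that $\epsilon|h\cdot\pi(b)|<\gamma_0\,p(b)$ for every $b$ that is not a codeword. Take $A_1=g$, $A_2=\epsilon h$ and $B_{12}=0$. Then $f$ is a sum of one function per register.

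If $\gamma\leq\gamma_0$, Equation~\ref{sep} shows that the global minima of $f$ are invalid, and global minima are stable. If $\gamma>\gamma_0$, place the first register at a global minimum of its function and the second at $z$. The function of the second register is zero at $z$. It is positive on all strings except the codewords of $\alpha$ and of its out-neighbors. By the choice of $z$, a non-increasing sequence of flips never leaves the codewords of $\alpha$. This solution is therefore stable.
\end{proof}

For the constructions, call a graph \emph{$n$-codable} if it is the adjacency graph of a simple $n$-bit encoding of slope at least $1$. Such a graph is realized for all $\gamma>L$. The next lemma adds vertices to a codable forest at one bit each, including vertices in new components.

\begin{lemma}\label{lem:ext}
Let $G$ be a forest. Let $F$ be a nonempty induced subgraph such that each component of $G$ contains at most one component of $F$. Suppose that $F$ is $m$-codable by an encoding in which some string $z$ is not a codeword. Then $G$ is $(m+|V(G)|-|V(F)|)$-codable. For a fixed encoding of $F$, the penalty coefficients are $O(1+\Delta)$, where $\Delta$ is the largest diameter of a component of $G$.
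\end{lemma}

\begin{proof}
Let $\psi$ and $q$ be the codewords and penalty of $F$, and let $W=V(G)\setminus V(F)$. Contract $V(F)$ to one vertex $\omega$, and join $\omega$ to one vertex of each component of $G$ that misses $F$. The result is a tree $T$ on $W\cup\{\omega\}$, which we root at $\omega$. Write its tree encoding in bits $y_v$ for $v\in W$, where $y_v=1$ if the edge between $v$ and its parent points toward $v$. Let $y^w$ be the codeword of $w$, so that $y^\omega=0$.

For each child $v$ of $\omega$, put $a_v=\psi(u)$ if $v$ has a neighbor $u\in F$ in $G$, and put $a_v=z$ otherwise. Give $u\in F$ the codeword $(\psi(u),0)$. Give $w\in W$ the codeword $(a_v,y^w)$, where $v$ is the child of $\omega$ on the path to $w$.

The vectors $y^w$ with $w\in W$ are linearly independent, and the $\psi(u)$ are affinely independent. Hence the new codewords are affinely independent. The codewords of $u\in F$ and $w\in W$ are adjacent exactly when $w$ is a child of $\omega$ with $a_w=\psi(u)$. Two codewords of $W$ are adjacent exactly when their vertices are adjacent in $T$. The adjacency graph is therefore $G$.

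Let $K=1+\max q$, and define
\begin{align}
p(b,y)={}&q(b)+(Km+1)\,p_T(y)\nonumber\\
&+\sum_{v\text{ child of }\omega}y_v\big(K|b-a_v|-q(a_v)\big).
\end{align}
This is quadratic, since $|b-a_v|$ is affine in $b$, and it vanishes on the codewords. For any other string, we find a flip that lowers it by at least $1$.
\begin{itemize}
\item If $y$ is not a codeword of $T$, use the flip of Theorem~\ref{thm:tree}. The last sum changes by at most $Km$.
\item If $y=0$, then $p=q(b)$, and we use the slope of $q$.
\item If $y=y^w$ with $w\in W$, then $p=q(b)-q(a_v)+K|b-a_v|$ for a single $v$, and $b\neq a_v$. A flip toward $a_v$ lowers this by at least $K-\max q=1$.
\end{itemize}
By Lemma~\ref{lem:slope}(a), $p$ is positive off the codewords. The coefficient bound holds because $T$ has height at most $\Delta+1$.
\end{proof}

We write $P_3$ for the path on three vertices, $K_2$ for an edge, $K_1$ for an isolated vertex, and $+$ for disjoint union.

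\begin{lemma}\label{lem:seed}
The graph $P_3$ is $2$-codable, the graphs $2K_2+K_1$ and $K_2+3K_1$ are $4$-codable, and $6K_1$ is $5$-codable.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:tree} encodes $P_3$ by $00,10,11$. Lemma~\ref{lem:ext} with $z=01$ then encodes $P_3+K_1$ by $000,100,110,011$.

Given either encoding, with codewords $\psi$, decoder $\pi$ and penalty $q$, append bits $y$ and choose a face $S_\alpha$ of the $y$-cube for each value. The distance to a face is affine in $y$, so
\begin{equation}
Mq(b)+\sum_\alpha\pi_\alpha(b)\dist(y,S_\alpha)
\end{equation}
is quadratic. It vanishes on the strings $(\psi(\alpha),y)$ with $y\in S_\alpha$. For large $M$, it has slope at least $1$: we descend in $q$ if $q(b)>0$, and otherwise move $y$ toward $S_\alpha$.

Let $*$ denote a free bit. For $P_3$, the faces ${*}0$, $11$, $0{*}$ give
\[
0000,\ 0010,\ 1011,\ 1100,\ 1101,
\]
with adjacency graph $2K_2+K_1$. For $P_3+K_1$, the faces $0$, $1$, $0$, $*$ give
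\[
0000,\ 1001,\ 1100,\ 0110,\ 0111,
\]
with adjacency graph $K_2+3K_1$. In both cases, the adjacent pairs span the $y$-directions and the projections affinely span the $b$-space. Both sets are thus affinely independent.

For $6K_1$, use bits $(b_1,b_2,b_3,y_1,y_2)$. Put $s=b_1+b_2+b_3$, $u_1=s+b_3+2y_1$ and $u_2=s+b_2+2y_2$. Define the integer-valued function
\begin{equation}\label{six}
p=\tfrac12(s-1)(s-2)+\tfrac12\sum_{j=1}^2(u_j-2)(u_j-3).
\end{equation}
If $s\in\{0,3\}$, flipping $b_1$ lowers the first term by $1$. It changes each $u_j$ by one of $0\to1$, $2\to3$, $4\to3$ or $6\to5$, none of which raises its term. If $s\in\{1,2\}$, exactly one choice of each $y_j$ gives $u_j\in\{2,3\}$, and correcting a wrong $y_j$ lowers $p$ by at least $1$. The slope is therefore at least $1$, and the zeros are
\[
11000,\ 01100,\ 10100,\ 01010,\ 00101,\ 10011.
\]
No two are adjacent. The first five are linearly independent and have weight two. The sixth has weight three, so all six are affinely independent.
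\end{proof}

Call the following seven forests \emph{exceptional}:
\begin{equation}
\begin{gathered}
2K_1,\quad3K_1,\quad4K_1,\quad5K_1,\\
K_2+K_1,\quad K_2+2K_1,\quad2K_2.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:exc}
No exceptional forest on $l$ vertices is realized by an encoding with $l-1$ bits.
\end{lemma}

\begin{proof}
Suppose that such an encoding realizes $G$. It is simple, and its adjacency graph must be $G$. To see this, take one variable with cost $0$ at $\alpha$, $-1$ at $\beta$, and $1$ elsewhere. For large $\gamma$, the codeword of $\alpha$ is a local minimum exactly when it is not adjacent to that of $\beta$. Likewise, $\alpha$ is a $G$-minimum exactly when $\alpha\beta$ is not an edge.

For $l=2$ and $l=3$, any $l$ strings of length $l-1$ form a path. This excludes $2K_1$, $3K_1$ and $K_2+K_1$.

For $K_2+2K_1$ and $2K_2$, we may assume by symmetry that $000$ and $100$ are codewords. The other two are adjacent to neither, so they are $011$ and $111$. These four strings are affinely dependent.

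Next, a vertex of a three-dimensional cube is adjacent to all but one of the vertices of opposite parity. Four pairwise nonadjacent vertices of such a cube thus form a parity class. A quadratic function has equal sums over the two parity classes. If it is nonnegative and vanishes on one class, it vanishes on both. This excludes $4K_1$.

For $5K_1$, the same argument shows that no four codewords agree in any coordinate. Each of the four coordinates therefore splits the codewords into groups of two and three, and the ten pairwise distances sum to $24$. Now divide the codewords by parity.
\begin{itemize}
\item If all have the same parity, each distance is $2$ or $4$, so two pairs are complementary. These pairs are disjoint and have equal sums, which is an affine dependence.
\item If the classes have sizes three and two, the distances sum to at least $6\cdot3+4\cdot2=26$, a contradiction.
\item If the sizes are four and one, complement coordinates to make the lone codeword $1111$. The others are then the four strings of weight one. The average of $p$ over strings of weight $s$ is a polynomial in $s$ of degree at most two. It vanishes at $1$ and $4$, yet is positive at both $0$ and $2$, which is impossible.
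\end{itemize}
This excludes $5K_1$ and completes the proof.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $l\geq2$ values.

(a) If $G$ contains a cycle, then no encoding realizes $G$, whatever its number of bits. For each encoding, there is a DQM with two variables that has, for every $\gamma\geq0$, a stable local minimum not encoding a $G$-minimum.

(b) If $G$ is a forest, the least number of bits in an encoding that realizes $G$ is $l$ when $G$ is exceptional, and $l-1$ otherwise.

The minimum in (b) is attained by a simple encoding that works for all $\gamma>L$. Its penalty coefficients are $O(l)$, and are $O(1)$ when $G$ is edgeless.
\end{theorem}

\begin{proof}
For (a), direct a cycle of $G$ and apply Lemma~\ref{lem:obs}.

For (b), the lower bounds are $n\geq l-1$ and Lemma~\ref{lem:exc}. Trees are covered by Theorem~\ref{thm:tree}, so suppose that $G$ has $\kappa\geq2$ components. We apply Lemma~\ref{lem:ext} to one of the graphs $F$ of Lemma~\ref{lem:seed}. Each uses $|V(F)|-1$ bits and has a string that is not a codeword, so the result uses $l-1$ bits.

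If some component has at least three vertices, take $F=P_3$. Otherwise, $G$ consists of $m$ disjoint edges and $\kappa-m$ isolated vertices. We then take
\[
F=\begin{cases}
6K_1,&m=0,\ \kappa\geq6,\\
K_2+3K_1,&m=1,\ \kappa\geq4,\\
2K_2+K_1,&m\geq2,\ \kappa\geq3,
\end{cases}
\]
with the components of $F$ in distinct components of $G$.

The remaining forests are precisely the exceptional ones. For these, let $F$ consist of one vertex from each component, with its one-hot encoding. That encoding has $\kappa$ bits and slope $1$, so Lemma~\ref{lem:ext} gives $l$ bits. Only finitely many starting encodings occur, so the coefficient bounds follow from the same lemma.
\end{proof}

It is natural to ask which forest produces the fewest local minima. This depends on how the values are assigned to codewords, a freedom pointed out in \cite{ZS}. On average over these assignments, the path is best for every DQM. Let $r_i(d)$ be the number of values that strictly lower $H$ when substituted for $d_i$.

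\begin{corollary}\label{cor:path}
Fix a DQM with $l\geq3$ and a simple encoding. Independently for each variable, match its values to the codewords by a uniformly random bijection. For all sufficiently large $\gamma$, each assignment $d$ is encoded by a local minimum with probability at least
\begin{equation}
\prod_{i=1}^k\frac{(l-r_i(d))(l-r_i(d)-1)}{l(l-1)}.
\end{equation}
Domain-wall encoding with Equation~\ref{tent} or \ref{harm} attains this bound for every $d$. It therefore minimizes the expected total number of local minima among simple encodings.
\end{corollary}

\begin{proof}
The adjacency graph $G$ is a forest, because a cycle in the cube contains two parallel edges, whose endpoints are affinely dependent. For large $\gamma$, a valid solution is a local minimum exactly when it encodes a $G$-minimum.

Fix $i$ and write $r=r_i(d)$. If $d_i$ lands on a vertex of degree $t$, the $r$ better values avoid its neighbors with probability
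\[
g(t)=\binom{l-1-t}{r}\Big/\binom{l-1}{r}.
\]
By Pascal's rule, $g$ is nonincreasing and convex on $\{0,\dots,l-1\}$. Hence $g(t)\geq g(2)+(2-t)(g(1)-g(2))$. The degrees of a forest sum to at most $2l-2$, so
\[
\frac1l\sum_vg(\deg v)\geq\frac{2g(1)+(l-2)g(2)}{l}=\frac{(l-r)(l-r-1)}{l(l-1)}.
\]
Equality holds for a path. Multiplying over $i$ gives the bound. The last claim follows by summing over $d$, since Equations~\ref{tent} and \ref{harm} leave no invalid local minima.
\end{proof}

\subsection{Redundant encodings}

Theorem~\ref{thm:main} rules out exact preservation of the native local minima, which have $r_i=0$ for all $i$. We now ask how small $r_i$ can be guaranteed to be. A simple encoding can guarantee nothing below $l-2$. Its adjacency forest has a vertex of degree at most one, and for large $\gamma$ that vertex can be a local minimum while holding the second-worst value.

Redundancy is a known means of smoothing landscapes \cite{Klemm}. We show that here it halves the bound and can do no more. The construction stores a tournament on $V$, so that about half of the values are one flip away from every codeword. Auxiliary bits then turn a two-step repair of invalid tournaments into a strict descent.

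\begin{theorem}\label{thm:half}
Let $l\geq3$ and $\rho=\lfloor(l-1)/2\rfloor$.

(a) There is an encoding with $O(l^3)$ bits such that, for every DQM and every $\gamma>L$, each local minimum is valid and satisfies $r_i\leq\rho$ for all $i$. Every valid solution encoding a native local minimum is a local minimum.

(b) For every encoding, there is a DQM that has, for every $\gamma\geq0$, a stable local minimum which is invalid or satisfies $r_i\geq\rho$ for some $i$.
\end{theorem}

\begin{proof}
For (b), identify $V$ with $\mathbb Z_l$ and apply Lemma~\ref{lem:obs} to the arcs $\alpha\to\alpha+j$, $1\leq j\leq\rho$. No two are opposite, since $2\rho<l$.

For (a), use one bit for each pair of values to direct that pair. Write $o_{uv}=1-o_{vu}$ for the indicator of $u\to v$. Choose integers $m_v$ that differ by at most $1$ and sum to $\binom l2+1$. They satisfy $m_v\leq\rho+1$. Put
\begin{equation}
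\pi_v=m_v-\out(v),\qquad q=\tfrac12\sum_v\pi_v(\pi_v-1).
\end{equation}
The $\pi_v$ are integers with sum $1$. Thus $q$ is a nonnegative integer, and it vanishes exactly when $\pi$ is a unit vector. Reversing an arc $u\to w$ raises $\pi_u$ by $1$, lowers $\pi_w$ by $1$, and changes $q$ by $\pi_u-\pi_w+1$.

We use Landau's two-step argument for tournaments \cite{Landau} in the following form:
\begin{equation}\label{king}
\pi_u<\pi_v\ \Longrightarrow\ u\to v\ \text{ or }\ u\to w\to v\text{ for some }w.
\end{equation}
The hypothesis gives $\out(u)\geq\out(v)$. If the conclusion failed, $v$ would point to $u$ and to every out-neighbor of $u$, which is a contradiction.

Call a tournament \emph{blocked} if no reversal lowers $q$, that is, if $\pi_w\leq\pi_u+1$ on every arc $u\to w$. If $q>0$, then $\min\pi\leq-1$ and $\max\pi\geq1$. In a blocked tournament with $q>0$, Equation~\ref{king} applied to these extremes yields a path
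\begin{equation}\label{pattern}
u\to w\to v,\qquad(\pi_u,\pi_w,\pi_v)=(-1,0,1),
\end{equation}
and shows that the extremes are $-1$ and $1$. Every blocked tournament therefore has $\pi\in\{-1,0,1\}^V$.

For each ordered triple $\tau=(u,w,v)$ of distinct values, introduce a bit $y_\tau$ and the affine function
\begin{equation}
\lambda_\tau=1+2\pi_u+5\pi_w+2o_{wu}+7(1-\pi_v)+7o_{vw}.
\end{equation}
We claim that, on blocked tournaments, $\lambda_\tau=-1$ if $\tau$ satisfies Equation~\ref{pattern}, and $\lambda_\tau\geq1$ otherwise. If $\pi_v\neq1$ or $v\to w$, then $\lambda_\tau\geq1-2-5+7=1$. Otherwise $w\to v$ and $\pi_v=1$, which forces $\pi_w\geq0$. If $\pi_w=1$, then $\lambda_\tau\geq4$. If $\pi_w=0$, then $\lambda_\tau=1+2\pi_u+2o_{wu}$, and the claim follows. Furthermore, when Equation~\ref{pattern} holds, reversing $u\to w$ leaves $q$ unchanged and changes $\lambda_\tau$ by $2-5+2=-1$.

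Let $M=1+2\max|\lambda_\tau|$, with the maximum over all triples and tournaments. Define
\begin{equation}
p=Mq+\sum_\tau y_\tau\lambda_\tau+M\sum_{\{\tau,\tau'\}}y_\tau y_{\tau'},
\end{equation}
where the last sum is over pairs of distinct triples. It vanishes when $q=0$ and $y=0$. From any other string, the first applicable move below lowers $p$ by at least $1$.
\begin{itemize}
\item If two or more auxiliary bits are set, clear one.
\item If the tournament is not blocked, make a reversal that lowers $q$.
\item If $y_\tau$ is set, clear it when $\lambda_\tau\geq1$, and reverse $u\to w$ when $\lambda_\tau=-1$.
\item Otherwise $y=0$ and $q>0$. Set $y_\tau$ for a triple satisfying Equation~\ref{pattern}.
\end{itemize}
By Lemma~\ref{lem:slope}(a), codewords exist, they are exactly the strings with $q=0$ and $y=0$, and the slope is at least $1$. Every value has a codeword: from a codeword of $\alpha$, reversing the path from $\beta$ to $\alpha$ given by Equation~\ref{king} produces a codeword of $\beta$.

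In a codeword of $\alpha$, we have $\out(\alpha)=m_\alpha-1\leq\rho$. For each $\beta$ with $\beta\to\alpha$, one reversal gives a codeword of $\beta$. At a local minimum, every strictly better value is therefore an out-neighbor of $\alpha$, so $r_i\leq\rho$. The remaining assertions follow from Lemma~\ref{lem:slope}(b).
\end{proof}

\section{Discussion}\label{disc}

The comparison in \cite{ZS} presents a choice between a smaller register and a guarantee against invalid local minima. Our results separate the causes of that choice. The invalid minima come from the equal weights of Equation~\ref{std}, and either Equation~\ref{tent} or Equation~\ref{harm} removes them. The loss of valid minima comes from the adjacency graph, which can be chosen freely among forests. Neither problem requires the extra bit once $l\geq6$.

The application can therefore determine the forest. If every valid solution should survive greedy descent, the edgeless graph is appropriate. If only certain similar values should compete, as with nearby positions in the docking example of \cite{ZS}, any forest of such pairs can be used. If the aim is to have few local minima, Corollary~\ref{cor:path} favors the path. Coefficient size matters as well, since hardware rescaling converts large penalties into small gaps \cite{Yang}. A balanced tree has logarithmic coefficients with $O(l)$ couplers, while our logarithmic penalty for the path uses $\Theta(l^2)$ couplers. The value of $L$ also depends on the decoder, and should be computed for each candidate.

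The impossibility results have a definite scope. They concern single flips, the cost of Equation~\ref{cost}, and a register penalty fixed in advance with one common strength $\gamma$. Lemma~\ref{lem:obs} never uses the degree of $p$, so higher-order penalties do not avoid it. The cyclic encoding of \cite{Bordelon} is consistent with Theorem~\ref{thm:main}, since it does not represent all interactions. General reductions between local search problems \cite{SY}, which build auxiliary variables from the whole instance, also lie outside our setting.

Our theorems locate local minima. They do not predict annealing times or sampling probabilities, and we report no experiments. Two quantitative questions remain: the factor of about two between the bounds of Theorem~\ref{thm:log}, and the least number of bits that attains Theorem~\ref{thm:half}(a).

\section{Conclusions}\label{concl}

The graphs that QUBO encodings of arbitrary DQMs can realize, register by register, are exactly the forests. All but seven of them need only $l-1$ bits per variable, and a penalty strength above $L$ suffices. One-hot encoding and a reweighted domain-wall encoding realize two extremes of this family. The first keeps every valid solution as a local minimum, and the second has the fewest local minima on average among simple encodings. Redundant encodings can confine each variable to the better half of its values, and no encoding of this kind can guarantee more.

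\end{document}
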